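\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\hint}{hint}
\DeclareMathOperator{\secret}{secret}

\begin{document}

\title{The Support Size of Approximate Correlated Equilibria Is Not Additive in Players and Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babichenko, Barman and Peretz proved that, for fixed $\varepsilon$, every game with $n$ players and $m$ actions per player has an $\varepsilon$-correlated equilibrium supported on $O(\log^2 m+\log m\log n)$ profiles. The known lower bounds, $\Omega(\log^2 m)$ and $\Omega(\log n)$, involve one parameter each, and leave open whether $O(\log^2 m+\log n)$ profiles always suffice.

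We show that they do not. For every $\varepsilon\le 10^{-4}$ the worst-case support size is
\[
\Omega\left(\frac{(\log m)^{5/3}(\log n)^{1/3}}{(\log\log m)^{1/3}}\right).
\]
This exceeds $\log^2 m+\log n$ by a power of $\log m$ whenever $\log n=(\log m)^{\theta}$ with $1<\theta<5/2$. The additive bound $O(\log^2 m/\varepsilon^4+\log n/\varepsilon^2)$ also fails when $\varepsilon$ tends to zero, as long as $\varepsilon=m^{-o(1)}$. Our lower bound does not meet the upper bound.
\end{abstract}

\section{Introduction}

A correlated equilibrium~\cite{aumann} is a lottery over action profiles whose recommendations no player wishes to disobey. The number of profiles in the lottery is a basic measure of how complicated the equilibrium is. It also limits how quickly the empirical distribution of any learning process can reach equilibrium. Following work on sparse strategies by Alth\"ofer~\cite{A} and by Lipton, Markakis and Mehta~\cite{LMM}, Babichenko, Barman and Peretz~\cite{BBP,BBP2} showed that this number can be made polylogarithmic if a small error is allowed. Let $S(n,m,\varepsilon)$ be the least $k$ such that every $n$-player $m$-action game has an $\varepsilon$-correlated equilibrium with support size at most $k$. Their main theorem gives
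\begin{equation}\label{eq:bbp}
S(n,m,\varepsilon)=O\left(\frac{\log m\,(\log m+\log n+\log(1/\varepsilon))}{\varepsilon^4}\right),
\end{equation}
and they asked whether the dependence on $m$ and $n$ is tight.

The question has since been answered for each parameter separately. For games with two actions, Arieli and Babichenko~\cite{AB} proved that
\begin{equation}\label{eq:ab}
S(n,2,\varepsilon)=\Omega(\log n)\qquad\text{for every }\varepsilon<1/4,
\end{equation}
and Balko and \v{C}\'i\v{z}ek (see~\cite{Bolzano}) obtained $\Omega(\log n/(\varepsilon^2\log(1/\varepsilon)))$ for arbitrarily large $n$. For games with two players, Soleymani, Jaillet, Farina and Rafiey~\cite{SJFR} proved that $S(2,m,\varepsilon)=\Theta(\log^2 m/\varepsilon^4)$ when $\varepsilon$ is small but at least $m^{-c}$, for a constant $c>0$.

None of these results accounts for the mixed term $\log m\log n$ in~(\ref{eq:bbp}). That term comes from composing two sampling steps, and for coarse correlated equilibria the two parameters simply add~\cite{BBP}. So one might hope to improve~(\ref{eq:bbp}) to
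\begin{equation}\label{eq:additive}
O\left(\frac{\log^2 m}{\varepsilon^4}+\frac{\log n}{\varepsilon^2}\right),
\end{equation}
which would essentially match both lower bounds. We prove that this is impossible. Theorem~\ref{theo:main} multiplies the optimal two-player bound by any factor $g\le\sqrt{\log m}$, using about $g^3\varepsilon^{-2}\log m$ bits to name the players. Corollary~\ref{cor:fixed} states the resulting bound for fixed $\varepsilon$ (see Table~\ref{table:results}), and Corollary~\ref{cor:additive} refutes~(\ref{eq:additive}) for every $\varepsilon=m^{-o(1)}$ that is at most $10^{-4}$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & Support size & When $\log n=\log^2 m$\\
\hline
Upper bound~\cite{BBP} & $O(\log^2 m+\log m\log n)$ & $(\log m)^3$\\
\hline
Lower bounds~\cite{AB,SJFR} & $\Omega(\log^2 m+\log n)$ & $(\log m)^2$\\
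\hline
Lower bound [this paper] & $\Omega\Big(\big(\frac{\log^5 m\,\log n}{\log\log m}\big)^{1/3}\Big)$ & $(\log m)^{7/3-o(1)}$\\
\hline
\end{tabular}
\caption{Bounds on $S(n,m,\varepsilon)$ for a small constant $\varepsilon$.}\label{table:results}
\end{center}
\end{table}

In particular, we locate the number of players at which the two-player rate stops being valid. For small fixed $\varepsilon$, support $O(\log^2 m)$ suffices when $n=m^{O(1)}$, by~(\ref{eq:bbp}). It does not suffice when $n=m^{\omega(\log\log m)}$. The earlier lower bounds ruled it out only for $n=m^{\omega(\log m)}$.

The proof shows that a small support forces players to be correlated, and that this correlation in turn costs support. We pair up the players and let each pair play a zero-sum \emph{side bet}. If the recommendations of two partners reveal a common signal that is spread over $g$ values, then the two-player bound must be paid once for each value. To force such a signal we use two kinds of players. \emph{Hubs} are paid for being unpredictable. When the support is small, each hub uses a short list of actions. \emph{Observers} have names that contain partial hash values of these lists, and they are paid for guessing further bits of the hash. They must guess correctly whatever can be decoded with the help of the hubs' current actions, although they cannot predict those actions. For suitable observers this is possible only if the amount they decode varies from profile to profile. That amount is the common signal.

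Several ingredients are borrowed. The side bet and its analysis adapt the two-player arguments of~\cite{A,SJFR}. An exponential family of observing players appears in~\cite{AB}. Decoding a string from a hash value of length close to its conditional complexity goes back to Slepian and Wolf~\cite{SW} and Muchnik~\cite{Mu}, and our converse is a variant of the leftover hash lemma~\cite{ILL}. The hash lengths are balanced by the convex program of semi-discrete optimal transport~\cite{AHA}.

\section{Preliminaries}

In an \emph{$n$-player $m$-action game} each player $i$ has an action set $A_i$ of size $m$ and a payoff function $u_i:\prod_j A_j\to[0,1]$. For a distribution $\mu$ over profiles, $\mu_i$ denotes its marginal on $A_i$. We write $\log$ for the base-$2$ logarithm, and we fix $\delta=10^{-4}$.

\begin{definition}
A distribution $\mu$ is an \emph{$\varepsilon$-correlated equilibrium} ($\varepsilon$-CE) if
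$\E_{a\sim\mu}[u_i(f(a_i),a_{-i})-u_i(a)]\le\varepsilon$
for every player $i$ and every switching rule $f:A_i\to A_i$.
\end{definition}

\begin{remark}
Enlarge a game by adding players whom everyone ignores, or by duplicating actions. Every $\varepsilon$-CE of the enlarged game projects to an $\varepsilon$-CE of the original game, and its support does not grow. So it suffices to construct games with \emph{at most} $n$ players and \emph{at most} $m$ actions per player.
\end{remark}

We measure predictability by the plain Kolmogorov complexity $K(x\mid y)$, the length of a shortest program that outputs $x$ on input $y$, for a fixed optimal machine. We use the following standard facts~\cite{LV}. Their constants do not depend on the strings, and in particular not on the length of $y$.
\begin{itemize}
\item[(K1)] For each $y$, fewer than $2^{t+1}$ strings $x$ satisfy $K(x\mid y)\le t$.
\item[(K2)] If a fixed algorithm computes from $y$ a finite set $X$ containing $x$, then $K(x\mid y)\le\log|X|+O(1)$. Applying a fixed algorithm to $x$, or replacing $y$ by a string from which a fixed algorithm computes $y$, increases $K(x\mid y)$ by at most $O(1)$.
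\item[(K3)] (Kolmogorov--Levin.) If $x$ and $x'$ have length at most $t$, where $t\ge2$, then
\[
K(x,x'\mid y)=K(x\mid y)+K(x'\mid x,y)+O(\log t).
\]
\end{itemize}

\section{Side Bets}\label{sec:side}

We begin with the two-player gadget. Let $m$ be sufficiently large and let $m^{-1/100}\le\varepsilon\le\delta$. Put
\[
h=\lfloor\sqrt m\rfloor,\qquad \beta=\frac{\varepsilon}{\delta},\qquad d=\left\lfloor\frac{\ln h}{8\beta^2}\right\rfloor=\Theta\left(\frac{\log m}{\varepsilon^2}\right).
\]
Then $d\le h^{1/8}$ and $4h^{-1/8}\le\varepsilon$.

\begin{lemma}\label{lem:matrix}
There is a matrix $\xi\in\{-1,1\}^{h\times h}$ such that both $\xi$ and $-\xi^{\mathsf T}$ have the following property. For every set $H$ of at most $d$ columns and every distribution $p$ over the columns, some row has $p$-average at least $\beta\,p(H)-\varepsilon$.
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly, and fix $H$. For a row $r$ let $P_r=\prod_{j\in H}(1+\beta\xi_{rj})$ and $\omega_r=\min\{P_r,h^{1/4}\}$. We have
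\[
\E[P_r]=1,\qquad \E[P_r\xi_{rj}]=\beta\,\mathbf 1_{j\in H},\qquad \E[P_r^2]\le e^{\beta^2d}\le h^{1/8}.
\]
Replacing $P_r$ by $\omega_r$ changes each of the first two expectations by at most $\E[P_r^2]/h^{1/4}\le h^{-1/8}$. By Hoeffding's inequality~\cite{H}, each of the conditions
\[
\Big|\frac1h\sum_r\omega_r-1\Big|\le 2h^{-1/8},\qquad
\Big|\frac1h\sum_r\omega_r\xi_{rj}-\beta\,\mathbf 1_{j\in H}\Big|\le 2h^{-1/8}
\]
fails with probability at most $2\exp(-h^{1/4}/2)$. Over all $H$ and $j$ and both matrices there are at most $2(h+1)^{d+1}=\exp(o(h^{1/4}))$ conditions, so some $\xi$ satisfies them all. Let $V\in[-1,1]$ be the largest $p$-average of a row. Then $V\cdot\frac1h\sum_r\omega_r\ge\beta p(H)-2h^{-1/8}$, and hence $V\ge\beta p(H)-4h^{-1/8}$.
\end{proof}

\begin{definition}
In a \emph{game with side bets} the players are split into pairs of \emph{partners}. An action consists of a \emph{main action} and a \emph{side action} in $[h]$. Each player $i$ has a \emph{main payoff} $U_i\in[0,1]$ that depends only on the main actions. If partners $i,i'$ play side actions $r,r'$, their payoffs are
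\[
u_i=\frac{U_i}{2}+\frac{1+\xi_{rr'}}{4},\qquad u_{i'}=\frac{U_{i'}}{2}+\frac{1-\xi_{rr'}}{4}.
\]
\end{definition}

A switching rule may change one part of the action and keep the other. In particular, in an $\varepsilon$-CE,
\begin{equation}\label{eq:maindev}
\text{no fixed main action increases }\E[U_i]\text{ by more than }2\delta.
\end{equation}

\begin{lemma}\label{lem:side}
Let $\mu$ be an $\varepsilon$-CE of a game with side bets, with support size $k$.
\begin{itemize}
\item[(a)] Every player $i$ has a set $B_i$ of at most $k/(\delta d)$ actions with $\mu(a_i\notin B_i)\le 11\delta$.
\item[(b)] Let $i,i'$ be partners, and let $\phi,\phi'$ be functions of their actions. Suppose that $\phi(a_i)=\phi'(a_{i'})$ on an event $E$ with $\mu(E)\ge1/2$, and that $\mu(E\cap\{\phi(a_i)=q\})\le1/g$ for every $q$. Then $k\ge gd^2/400$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a pair of actions $(a_i,a_{i'})$ of two partners \emph{heavy for $i$} if its probability exceeds $\mu_i(a_i)/d$. Let $\eta_i$ be the total probability of these pairs. Each $a_i$ belongs to fewer than $d$ of them. Apply Lemma~\ref{lem:matrix} to the conditional distribution of the partner's side action given $a_i$, with $H$ the set of the partner's side actions in these pairs. This gives a switching rule under which the expectation of $\xi_{rr'}$ is at least $\beta\eta_i-\varepsilon$. Hence $\beta\eta_i-\varepsilon\le\E[\xi_{rr'}]+4\varepsilon$. In the same way, $\beta\eta_{i'}-\varepsilon\le-\E[\xi_{rr'}]+4\varepsilon$. Adding the two inequalities yields $\eta_i+\eta_{i'}\le10\delta$.

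For (a), let $B_i=\{a_i:\mu_i(a_i)\ge\delta d/k\}$. A profile with $a_i\notin B_i$ whose pair is not heavy for $i$ has probability less than $\delta/k$. These profiles have total probability at most $\delta$.

For (b), consider the bipartite graph on the actions of $i$ and $i'$. The weight of an edge is the probability that $E$ occurs and this pair is played, and edges of weight zero are omitted. Delete the edges that are heavy for $i$ or for $i'$. Then, as long as some non-isolated vertex has total edge weight less than a tenth of its marginal probability, delete all its edges. The remaining weight is at least $\frac12-10\delta-\frac2{10}\ge\frac14$, and every non-isolated vertex has degree at least $d/10$. Label the vertices by $\phi$ and $\phi'$. The two ends of an edge have the same label, so every label that appears on an edge appears on at least $(d/10)^2$ edges. Each label carries weight at most $1/g$, so at least $g/4$ labels appear. Distinct edges come from distinct profiles in the support.
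\end{proof}

Taking two players, $g=1$ and constant $\phi,\phi'$ recovers the order of the bound in~\cite{SJFR}:
\begin{equation}\label{eq:two}
S(2,m,\varepsilon)\ge d^2/400 .
\end{equation}

\section{Games with Many Players}

\begin{theorem}\label{theo:main}
There are absolute constants $c,C>0$ with the following property. Let $m\ge C$, let $m^{-c}\le\varepsilon\le10^{-4}$, and put $s=\varepsilon^{-2}\log m$. For every integer $1\le g\le\sqrt{\log m}$ and every $n$ with $\log n\ge Cg^3s\log s$,
\[
S(n,m,\varepsilon)\ \ge\ c\,g\,s^2=c\,g\,\frac{\log^2m}{\varepsilon^4}.
\]
\end{theorem}

\begin{corollary}\label{cor:fixed}
For all $\varepsilon\le10^{-4}$, all $n\ge2$ and all sufficiently large $m$,
\[
S(n,m,\varepsilon)=\Omega\left(\left(\frac{\log^5m\,\log n}{\log\log m}\right)^{1/3}\right).
\]
\end{corollary}

\begin{proof}
We may take $\varepsilon=10^{-4}$. Let $\gamma=(\log n/(Cs\log s))^{1/3}$, so that the claimed bound is $\Omega(\gamma\log^2m)$. If $\gamma<1$, use~(\ref{eq:two}). If $1\le\gamma\le\sqrt{\log m}$, use Theorem~\ref{theo:main} with $g=\lfloor\gamma\rfloor$. Otherwise $\gamma\log^2m\le\gamma^3\log m=O(\log n)$, and~(\ref{eq:ab}) applies.
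\end{proof}

\begin{corollary}\label{cor:additive}
Let $\varepsilon=\varepsilon(m)\le10^{-4}$ satisfy $\varepsilon=m^{-o(1)}$. Then for a suitable $n=n(m)$, the ratio of $S(n,m,\varepsilon)$ to $\log^2m/\varepsilon^4+\log n/\varepsilon^2$ tends to infinity with $m$.
\end{corollary}

\begin{proof}
Take $g=\lfloor(\log m/\log s)^{1/3}\rfloor$, which tends to infinity, and the smallest $n$ that Theorem~\ref{theo:main} allows. Then $\log n/\varepsilon^2=O(s^2)$, while $S(n,m,\varepsilon)\ge cgs^2$.
\end{proof}

The rest of this section proves Theorem~\ref{theo:main}. For bounded $g$ it follows from~(\ref{eq:two}), so we assume that $g$ is large enough to satisfy $2ge^{-g/100}\le\delta$.

\subsection{The Game}

With $d$ as in Section~\ref{sec:side}, set
\[
\tau=\lceil\log d\rceil,\qquad N=2^{3\tau},\qquad b=25gd,\qquad w=\lceil\log(g/\delta)\rceil,
\]
\[
\lambda=A\tau,\qquad L=gb\lambda,\qquad \Delta=g\lambda/100 .
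\]
Here $A$ is a large absolute constant divisible by $100$. The constants hidden in the error terms $O(\cdot)$ below do not depend on $A$. We choose $A$ so that the terms $O(\tau)$ are smaller than $\lambda/200$ and the terms $O(g\tau)$ are smaller than $\Delta$. We then take $c$ small and $C$ large in terms of $A$. Since $g=O(\sqrt d)$ and $N\ge d^3$, we have $gL\le N$.

The numbers $g,d,\lambda$ are an implicit part of the condition in every complexity. All strings whose complexity we take have length at most $d^4$, so the error in (K3) is $O(\tau)$. For a sequence $x$ we write $x_{\le q}=(x_1,\dots,x_q)$ and $x_{(p,q]}=(x_{p+1},\dots,x_q)$. For a vector $\ell$ of integers we write $\ell(p,q)=\ell_{p+1}+\dots+\ell_q$.

\paragraph{Hashing.} Identify $\{0,1\}^{L+w}$ with the field $\F$ of order $2^{L+w}$, in a computable and $\F_2$-linear way. Embed $\{0,1\}^L$ in $\F$ by appending zeros. For a \emph{seed} $\alpha\in\F^g$ and a sequence $x=(x_1,\dots,x_q)$ of $L$-bit strings with $q\le g$, define
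\[
y_r(\alpha,x)=\alpha_rx_1+\alpha_{r-1}x_2+\dots+\alpha_1x_r\qquad(1\le r\le q).
\]
Suppose that $x$ and $x'$ first differ at position $p+1$. Then $y_r(\alpha,x)-y_r(\alpha,x')$, for $r>p$, is a nonzero multiple of $\alpha_{r-p}$ plus terms involving $\alpha_1,\dots,\alpha_{r-p-1}$. So for uniform $\alpha$,
\begin{equation}\label{eq:hash}
\big(y_r(\alpha,x)-y_r(\alpha,x')\big)_{p<r\le q}\text{ is uniform on }\F^{q-p}.
\end{equation}
Given $\ell\in\{0,\dots,L\}^g$, let $\hint_r(\alpha,x)$ be the first $\ell_r$ bits of $y_r(\alpha,x)$, and let $\secret_r(\alpha,x)$ be its last $w$ bits. These two groups of bits are disjoint.

\paragraph{Players.} We define a game with side bets. There are $N$ \emph{hubs}, paired arbitrarily. The main action of hub $j$ is a string $v_j\in\{0,1\}^\lambda$, and we write $v=(v_1,\dots,v_N)$. A \emph{block} is an element of $[N]^g$, that is, a list of $g$ hubs.

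There are two \emph{observers}, who are partners, for every \emph{name} $(e,J,\ell,\alpha,t)$. A name consists of a \emph{layer} $e\in[N]$, a list $J=(J_1,\dots,J_g)$ of blocks, lengths $\ell\in\{0,\dots,L\}^g$, a seed $\alpha\in\F^g$, and strings $t_r\in\{0,1\}^{\ell_r}$ for $r\in[g]$. The main action of an observer is a list of \emph{guesses} $\sigma_1,\dots,\sigma_g\in\{0,1\}^w$. Let $W_e$ be the list of the main actions of all observers in layers $1,\dots,e$, in a fixed computable order. Thus $W_0$ is empty. Put $W=W_N$. Note that $v$ and $W_e$ are functions of the profile.

\paragraph{Main payoffs.} Hub $j$ gets $1$ if
\[
K(v_{\le j}\mid W)-K(v_{\le j-1}\mid W)\ge0.99\lambda,
\]
and $0$ otherwise.

Consider an observer named $(e,J,\ell,\alpha,t)$. A sequence $x'=(x'_1,\dots,x'_q)$ of $L$-bit strings, with $1\le q\le g$, is a \emph{candidate} for her at a given profile if $\hint_r(\alpha,x')=t_r$ for all $r\le q$, and
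\begin{equation}\label{eq:cand}
K(x'_{(p,q]}\mid x'_{\le p},W_{e-1},J,v)\le\ell(p,q)-\Delta\qquad\text{for all }0\le p<q.
\end{equation}
She gets $1$ if $\sigma_q=\secret_q(\alpha,x')$ for every $q$ and every candidate $x'$ of length $q$, and $0$ otherwise. Her candidates do not depend on her own action.

\paragraph{Size.} The logarithm of the number of players is $O(gL)=O(Ag^3d\log d)$. Each player has at most $h\cdot\max\{2^\lambda,2^{gw}\}\le m$ actions. So it remains to show that every $\varepsilon$-CE has support size at least $gd^2/400$.

From now on, suppose for a contradiction that $\mu$ is an $\varepsilon$-CE with smaller support. By Lemma~\ref{lem:side}(a), every hub $j$ has a list $X_j$ of exactly $b$ main actions, possibly with repetitions, such that $\mu(v_j\notin X_j)\le11\delta$.

\subsection{The Hubs}

The first lemma says that the current actions of the hubs carry information about their lists that the observers do not have.

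\begin{lemma}\label{lem:hubs}
There are a list of blocks $J$ and a set of profiles $G$ with $\mu(G)\ge1-1401\delta$ such that the following holds. Let $x_q\in\{0,1\}^L$ be the concatenation of the lists $X_j$ of the hubs in $J_q$. At every profile in $G$, for all $0\le e\le N$ and $0\le p<q\le g$,
\begin{equation}\label{eq:gain}
K(x_{(p,q]}\mid x_{\le p},W_e,J,v)\le K(x_{(p,q]}\mid x_{\le p},W_e,J)-10\Delta(q-p).
\end{equation}
\end{lemma}

\begin{proof}
If hub $j$ gets main payoff $0$, then $K(v_j\mid v_{\le j-1},W)\le0.995\lambda$ by (K3). Whatever the other players do, (K1) shows that this holds for at most a $\delta$ fraction of her main actions. So some fixed main action earns at least $1-\delta$ against $\mu$, and $\E[U_j]\ge1-3\delta$ by~(\ref{eq:maindev}).

Call hub $j$ \emph{faulty} at a profile if $U_j=0$ or $v_j\notin X_j$. This has probability at most $14\delta$. Call a profile \emph{normal} if at most $N/100$ hubs are faulty. By Markov's inequality, the normal profiles have probability at least $1-1400\delta$. Each difference $K(v_{\le j}\mid W)-K(v_{\le j-1}\mid W)$ is at least $-O(1)$. Summing these differences at a normal profile gives
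\begin{equation}\label{eq:incompressible}
K(v\mid W)\ge0.99^2N\lambda-O(N)\ge0.97N\lambda .
\end{equation}

Fix a normal profile and a string $\pi$ of length at most $N\lambda/100$. For a block $I$, let $v_I$ be the list of its hubs' main actions. We claim that with probability at least $1-2e^{-g/100}$ a uniformly random block $I$ satisfies both of the following:
\begin{equation}\label{eq:block}
\text{at most $g/10$ entries of $I$ are faulty},\qquad K(v_I\mid W,\pi,I)\ge g\lambda/4-O(g\tau).
\end{equation}
By Hoeffding's inequality, the first condition fails with probability at most $e^{-g/100}$. For the second, let $[Y]$ denote the list of pairs $(j,v_j)$ with $j\in Y$. Choose $Y\subseteq[N]$ to maximize
\[
|Y|\lambda/2-K([Y]\mid W,\pi).
\]
Comparison with the empty set gives $K([Y]\mid W,\pi)\le|Y|\lambda/2+O(1)$. We can describe $v$ by giving $\pi$, then $[Y]$, and then the remaining actions. Therefore
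\[
K(v\mid W)\le N\lambda/100+|Y|\lambda/2+(N-|Y|)\lambda+O(\tau),
\]
and~(\ref{eq:incompressible}) implies $|Y|\le N/10$.

Let $Y'$ be obtained from $Y$ by adding the entries of $I$. Describing $I$ takes $O(g\tau)$ bits, so
\[
K([Y']\mid W,\pi)\le K([Y]\mid W,\pi)+K(v_I\mid W,\pi,I)+O(g\tau).
\]
By the choice of $Y$, it follows that $K(v_I\mid W,\pi,I)\ge|Y'\setminus Y|\lambda/2-O(g\tau)$. Given the earlier entries of $I$, the next entry lies in $Y$ or repeats an earlier one with probability at most $1/10+g/N\le1/5$. So $|Y'\setminus Y|\ge g/2$ except with probability $e^{-g/100}$. This proves the claim.

Now draw $J_1,\dots,J_g$ independently and uniformly. Let $\pi_r$ encode $r$, the blocks other than $J_r$, the sequence $x_{\le r-1}$, and $v_{J_1},\dots,v_{J_{r-1}}$. This string does not depend on $J_r$, and its length is at most $3gL\le N\lambda/100$. So at each normal profile, with probability at least $1-2ge^{-g/100}\ge1-\delta$, condition~(\ref{eq:block}) holds with $(I,\pi)=(J_r,\pi_r)$ for all $r$. By averaging, we can fix $J$ so that the set $G$ of normal profiles at which this happens has $\mu(G)\ge1-1401\delta$.

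Consider a profile in $G$. Put $z=(x_{\le p},W_e,J)$ and $v'=(v_{J_{p+1}},\dots,v_{J_q})$. Apply (K3) to $v'$ one block at a time. The condition in the term for block $r$ can be computed from $W,\pi_r,J_r$ and $O(\tau)$ further bits. Hence
\[
K(v'\mid z)\ge(q-p)\big(g\lambda/4-O(g\tau)\big).
\]
On the other hand, the action of a hub that is not faulty is specified by its position in her list, which takes $O(\tau)$ bits. Hence
\[
K(v'\mid x_{(p,q]},z)\le(q-p)\big(g\lambda/10+O(g\tau)\big).
\]
Expanding $K(x_{(p,q]},v'\mid z)$ in both orders by (K3), we get
\[
K(x_{(p,q]}\mid v',z)\le K(x_{(p,q]}\mid z)-(q-p)\big(15\Delta-O(g\tau)\big).
\]
Since $v'$ can be computed from $v,J,p,q$, this implies~(\ref{eq:gain}).
\end{proof}

\subsection{The Observers}

Fix $J$, $G$ and $x=(x_1,\dots,x_g)$ as in Lemma~\ref{lem:hubs}. For a profile $a$, for $0\le e\le N$ and for $0\le q\le g$, define
\[
F_a^e(q)=K(x_{\le q}\mid W_e,J).
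\]
We next choose a layer that adds almost no information about $x$, together with suitable hint lengths.

\begin{lemma}\label{lem:lengths}
There are a layer $e\in[N]$, a set $G'\subseteq G$ with $\mu(G')\ge1-1402\delta$, and integers $T_0,\dots,T_g$ such that, writing
\[
Q(a)=\argmax_{0\le q\le g}\big(T_q-F^e_a(q)\big),\qquad \ell_q=T_q-T_{q-1}-\Delta,
\]
the following hold.
\begin{itemize}
\item[(i)] $|F_a^{e-1}(q)-F_a^e(q)|=O(g)$ for all $a\in G'$ and all $q$.
\item[(ii)] $\mu(\{a\in G':Q(a)=\{q\}\})\le1/g$ for all $q$.
\item[(iii)] $0\le\ell_q\le L$ for all $q\in[g]$.
\end{itemize}
\end{lemma}

\begin{proof}
By (K2) there is a constant $c_0$ such that every term of the sum
\[
D_e(a)=\sum_{q=0}^g\big(F_a^{e-1}(q)-F_a^e(q)+c_0\big)
\]
is nonnegative. Since $0\le F_a^e(q)\le gL+O(1)$ and $gL\le N$, telescoping gives $\sum_{e=1}^ND_e(a)=O(gN)$. So some $e$ has $\E_{a\sim\mu}[D_e(a)]=O(g)$. By Markov's inequality, $D_e(a)=O(g)$ outside a set of probability $\delta$. Remove that set from $G$ to obtain $G'$. This proves (i).

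Let $\mu'$ be $\mu$ conditioned on $G'$, and choose $T\in\mathbb Z^{g+1}$ to minimize
\[
\Phi(T)=\E_{a\sim\mu'}\Big[\max_q\big(T_q-F_a^e(q)\big)\Big]-\frac1{g+1}\sum_{q=0}^gT_q .
\]
A minimizer exists, because $\Phi$ is invariant under adding a constant to all coordinates and tends to infinity with $\max_qT_q-\min_qT_q$. All the numbers $T_q-F_a^e(q)$ are integers. Comparing $T$ with the vectors obtained by decreasing or increasing $T_q$ by one, we get
\[
\mu'\big(Q(a)=\{q\}\big)\le\frac1{g+1}\le\mu'\big(q\in Q(a)\big).
\]
The first inequality gives (ii).

By the second inequality, each index belongs to $Q(a)$ for some $a\in G'$. If $q\in Q(a)$, then (K3) and~(\ref{eq:gain}) give
\[
T_q-T_{q-1}\ge F_a^e(q)-F_a^e(q-1)\ge10\Delta-O(\tau).
\]
If $q-1\in Q(a)$, then $T_q-T_{q-1}\le F_a^e(q)-F_a^e(q-1)\le L+O(\tau)$. This proves (iii).
\end{proof}

Fix $e$, $G'$, $T$ and $\ell$ as in Lemma~\ref{lem:lengths}. Note that
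\begin{equation}\label{eq:T}
T_q-T_p=\ell(p,q)+\Delta(q-p).
\end{equation}
For a seed $\alpha$, the \emph{$\alpha$-observers} are the two partners named $(e,J,\ell,\alpha,t)$ with $t_r=\hint_r(\alpha,x)$ for all $r$. The \emph{depth} of an action of an $\alpha$-observer is the largest $q$ with $\sigma_q=\secret_q(\alpha,x)$, or $0$ if there is no such $q$. For fixed $\alpha$, the depth is a function of her own action alone.

In the next two lemmas $\alpha$ is uniformly random, and we consider either the first or the second of the two $\alpha$-observers. The first lemma uses her incentives. The second is a counting argument.

\begin{lemma}\label{lem:deep}
For independent $\alpha$ and $a\sim\mu$, the probability that $a\in G'$ and the depth of the $\alpha$-observer is less than $\max Q(a)$ is at most $3\delta$.
\end{lemma}

\begin{proof}
Call a candidate \emph{false} if it is not a prefix of $x$. Fix a profile and indices $p<q$, and consider sequences $x'$ of length $q$ that first differ from $x$ at position $p+1$. By (K1), fewer than $2^{\ell(p,q)-\Delta+1}$ of them satisfy~(\ref{eq:cand}), a condition that does not involve $\alpha$. By~(\ref{eq:hash}), each of them has the same hints as $x_{\le q}$ with probability $2^{-\ell(p,q)}$. So a false candidate exists with probability at most $g^22^{1-\Delta}\le\delta$.

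When there is no false candidate, the fixed main action $(\secret_r(\alpha,x))_{r\in[g]}$ earns $1$. Averaging~(\ref{eq:maindev}) over $\alpha$, we conclude that the $\alpha$-observer gets main payoff $0$ with probability at most $3\delta$.

It remains to show that if $a\in G'$ and $q=\max Q(a)\ge1$, then $x_{\le q}$ is a candidate, since main payoff $1$ then implies depth at least $q$. Its hints are correct by definition. For $p<q$ we have
\begin{align*}
K(x_{(p,q]}\mid x_{\le p},W_{e-1},J,v)
&\le F_a^{e-1}(q)-F_a^{e-1}(p)-10\Delta(q-p)+O(\tau)\\
&\le F_a^{e}(q)-F_a^{e}(p)-10\Delta(q-p)+O(g\tau)\\
&\le T_q-T_p-10\Delta(q-p)+O(g\tau)\\
&\le\ell(p,q)-\Delta .
\end{align*}
The four steps use, in order, (\ref{eq:gain}) with (K3), Lemma~\ref{lem:lengths}(i), the fact that $q\in Q(a)$, and~(\ref{eq:T}).
\end{proof}

\begin{lemma}\label{lem:shallow}
For every profile $a$, the probability over $\alpha$ that the depth of the $\alpha$-observer exceeds $\min Q(a)$ is at most $2\delta$.
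\end{lemma}

\begin{proof}
Let $p=\min Q(a)$, and assume that $p<g$. Write $z_r(\alpha,x)\in\{0,1\}^{\ell_r+w}$ for the pair $(\hint_r(\alpha,x),\secret_r(\alpha,x))$. Let $z=(z_1,\dots,z_g)$ be an arbitrary list of such pairs. Consider the observer (first or second, as chosen) whose name consists of $e,J,\ell,\alpha$ and the hints in $z$. Put $Z(\alpha,z)=1$ if at the profile $a$ she correctly guesses the secret in $z_r$ for some $r>p$, and $Z(\alpha,z)=0$ otherwise.

For $p\le j\le g$, let $H_j$ be the expectation of $Z(\alpha,z)$ when $z_r=z_r(\alpha,x)$ for $r\le j$, and the $z_r$ with $r>j$ are independent and uniform. We must show that $H_g\le2\delta$. In the experiment that defines $H_p$, the secrets with index greater than $p$ are independent of the observer's name. So $H_p\le g2^{-w}\le\delta$. Suppose that $H_g>2\delta$. Then
\[
H_j-H_{j-1}>\delta/g\qquad\text{for some }j>p.
\]

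The difference $H_j-H_{j-1}$ depends on $x$ only through $x_{\le j}$. Denote by $D(x')$ its value when $x_{\le j}$ is replaced by another sequence $x'$ of length $j$ with $x'_{\le p}=x_{\le p}$. The profile, the lengths $\ell$ and the function $Z$ remain fixed. We show that $D(x')$ is large for only few $x'$.

We work in the space of real functions of $(\alpha,z_{(p,j]})$, with the inner product given by the uniform distribution. Let $\bar Z(\alpha,z_{(p,j]})\in[0,1]$ be the average of $Z$ over uniform $z_{(j,g]}$, with $z_r=z_r(\alpha,x)$ for $r\le p$. For $p\le i\le j$ put $\Lambda_i=\ell(p,i)+(i-p)w$, and define
\[
\psi_{x',i}=2^{\Lambda_i}\cdot\mathbf 1\big[z_r=z_r(\alpha,x')\text{ for all }p<r\le i\big],\qquad
\chi_{x'}=\psi_{x',j}-\psi_{x',j-1}.
\]
Then $D(x')=\langle\bar Z,\chi_{x'}\rangle$. For two sequences $x',x''$, averaging over $z_{(p,j]}$ gives $\langle\psi_{x',i},\psi_{x'',i'}\rangle=\kappa_{\min\{i,i'\}}$, where
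\[
\kappa_i=2^{\Lambda_i}\Pr_\alpha\big(z_r(\alpha,x')=z_r(\alpha,x'')\text{ for all }p<r\le i\big).
\]
Hence $\langle\chi_{x'},\chi_{x''}\rangle=\kappa_j-\kappa_{j-1}$. If $x'$ and $x''$ first differ at position $p'+1\le j$, then~(\ref{eq:hash}) gives $\kappa_j=\kappa_{j-1}=2^{\Lambda_{p'}}$. So the functions $\chi_{x'}$ are orthogonal, and each has squared norm at most $2^{\Lambda_j}$. By Bessel's inequality, $\sum_{x'}D(x')^2\le2^{\Lambda_j}$.

Therefore at most $2^{\Lambda_j}(g/\delta)^2$ sequences satisfy $D(x')>\delta/g$, and $x_{\le j}$ is one of them. This set can be computed from $x_{\le p}$, $W_e$ and $J$, together with $\ell$, $j$ and the choice of the first or second observer. The last three items take $O(g\tau)$ bits, and $w=O(\tau)$. By (K2), (K3) and~(\ref{eq:T}),
\[
F_a^e(j)-F_a^e(p)\le\ell(p,j)+O(g\tau)<\ell(p,j)+\Delta\le T_j-T_p .
\]
This contradicts $p\in Q(a)$.
\end{proof}

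\begin{proof}[Proof of Theorem~\ref{theo:main}]
For a seed $\alpha$, let $E_\alpha$ be the set of profiles $a\in G'$ at which both $\alpha$-observers have depth at least $\max Q(a)$ and at most $\min Q(a)$. By Lemmas~\ref{lem:deep} and~\ref{lem:shallow}, the average of $\mu(E_\alpha)$ over $\alpha$ is at least $1-1402\delta-2(3\delta+2\delta)>1/2$. Fix $\alpha$ with $\mu(E_\alpha)\ge1/2$.

For $a\in E_\alpha$ the set $Q(a)$ is a singleton, and both depths equal its element. By Lemma~\ref{lem:lengths}(ii), each value of the depth has probability at most $1/g$ within $E_\alpha$. The two $\alpha$-observers are partners, so Lemma~\ref{lem:side}(b) applies with $\phi$ and $\phi'$ equal to their depths. It shows that $\mu$ has support size at least $gd^2/400$, contrary to our assumption. Since $d=\Theta(s)$, the theorem follows.
\end{proof}

\section{Discussion}

For small fixed $\varepsilon$, Corollary~\ref{cor:fixed} shows that an upper bound of the form $O(\log n+(\log m)^{\theta})$ requires $\theta\ge5/2$. It does not determine $S(n,m,\varepsilon)$. Nor can the product $\log m\log n$ be the answer for all $n$, because $S(n,m,\varepsilon)=O((m\log m+\log n)/\varepsilon^2)$ by~\cite{BBP}. The following case captures the remaining gap.

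\medskip
\textbf{Open Question 1:} Let $\varepsilon$ be a small constant and let $\log n=\log^2m$. Then $S(n,m,\varepsilon)$ lies between $(\log m)^{7/3-o(1)}$ and $O(\log^3m)$. What is the correct exponent?
\medskip

The three factors of $g$ in Theorem~\ref{theo:main} have separate sources. Each hub's list has length proportional to $g$, an observer watches $g$ blocks, and each block contains $g$ hubs. The last factor is there to outweigh the $O(g\tau)$ bits that describe the hint lengths. If it could be avoided, the bound would become $(\log m)^{3/2}(\log n)^{1/2}$, up to $\log\log m$ factors.

The payoffs in our game are defined through Kolmogorov complexity, and each of them depends on the actions of many players.

\medskip
\textbf{Open Question 2:} Does the additive bound~(\ref{eq:additive}) hold for polymatrix games?

\end{document}
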